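\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal antibiotic deployment: cycling versus mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Should a hospital rotate its antibiotics over time (cycling), or use them side by side in fixed proportions (mixing)? Simulations have favoured mixing since 1997, while control-theoretic work has argued for rotation. We give an analytical answer in the standard deterministic multi-strain model. For any number of exchangeable drugs, with resistance acquired under treatment and arbitrary monotone fitness costs, no protocol brings long-run prevalence below the equilibrium level of uniform mixing. This includes protocols that respond to surveillance data, and every nonuniform periodic protocol is strictly worse. For drugs that differ, a constant mixture is optimal in three broad cases. We also prove that cycling can beat every constant mixture in three situations: when the drugs differ and acquired resistance lowers transmission, when there is superinfection, and when the aim is to minimize resistant carriage rather than total carriage.
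\end{abstract}

\section{Introduction}

A hospital with several antibiotics against the same pathogen must decide how to divide their use over time. It can \emph{cycle}, giving one drug to all treated patients for a while and then moving to the next. Or it can \emph{mix}, giving the drugs in fixed proportions at all times. Which is better?

Bonhoeffer, Lipsitch and Levin (1997) studied two equivalent drugs to which resistance is acquired during treatment. They reported that cycling is ``always inferior'' to mixing in equal proportions. Bergstrom, Lo and Lipsitch (2004) reached a similar conclusion for resistant carriage in a ward that admits resistant strains from outside. These comparisons rest mainly on simulation of regular cycles, and they leave open whether a cleverer schedule does better. We are not aware of a proof that mixing is optimal among all protocols in either model, even for two drugs.

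This paper compares mixing with every measurable protocol. Theorem \ref{T1} treats any number of exchangeable drugs. It shows that no protocol improves on the equilibrium prevalence of uniform mixing, and that the loss is at least quadratic in the imbalance of drug use. Corollary \ref{C1} proves that cycling never beats mixing in the 1997 model, under that paper's own criterion. Theorem \ref{T2} treats drugs that differ. Theorem \ref{T3} shows where the superiority of mixing ends. In particular, the 2004 conclusion is reversed when few resistant carriers are admitted.

The intuition is as follows. The probability that a carrier escapes a drug during a period is the exponential of minus the cumulative use of that drug. This is a convex function, so uneven use helps the pathogen on average. The difficulty is that a drug also creates resistant carriers, and the intuition says nothing about that effect. We handle it by writing the expected number of descendants of a carrier as an integral of escape probabilities against a positive measure. Only cumulative drug use then appears, and convexity can be applied.

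The question has been disputed for some time. Beardmore and Pe\~na-Miller (2010) used optimal control on a finite horizon to show that rotations, broadly defined, come arbitrarily close to the optimum and can outperform mixing. Bonhoeffer, Abel zur Wiesch and Kouyos (2010) contested the interpretation. Beardmore et al.\ (2017) argued that the two strategies are very hard to rank. Kouyos et al.\ (2011) studied switching informed by surveillance, Tepekule et al.\ (2017) made large numerical comparisons, and Uecker and Bonhoeffer (2021) review the obstacles to a conclusive assessment.

Several of our tools have precedents. For positive linear systems whose \emph{diagonal} varies in time, convexity and the advantage of averaging are known; see Kingman (1961), Hutson et al.\ (2001), Clairambault et al.\ (2007) and Colaneri et al.\ (2014). Case (a) of Theorem \ref{T2} applies that mechanism to a nonlinear model. Acquired resistance puts the control off the diagonal, where those results do not apply. Lemma \ref{Lpair} is a path version of an inequality of Pledger and Proschan (1971) for a single order statistic. Finding a minimizer by weak compactness and identifying it by perturbation, as in Lemma \ref{Lmin}, is classical; Miclo et al.\ (2020) use this method for a controlled epidemic.

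\section{Model}

There are $n\geq2$ drugs. A \emph{strain} is identified with the set $g\subset\{1,\dots,n\}$ of drugs that it resists. The strains present form a nonempty family $\cG$ that is closed under taking subsets. Let $y_g(t)$ be the share of beds occupied by carriers of $g$. The \emph{prevalence} is $I=\sum_gy_g$, and $x=1-I$ is the uncolonized share.

Carriers of $g$ are admitted at rate $m_g\geq0$, transmit with coefficient $\beta_g\geq0$, and are discharged or cleared without treatment at rate $r_g>0$. Since admissions replace discharges, we assume $\sum_gm_g\leq\min_gr_g$.

A \emph{protocol} is a bounded measurable function $u:\RR_+\to\RR_+^n$, where $u_k(t)$ is the rate at which patients receive a course of drug $k$. The drug has no effect on a carrier of $g$ if $k\in g$. If $k\notin g$, the strain becomes $g\cup k$ with probability $s_{g,k}\in[0,1)$, and otherwise the patient is cured. We put $s_{g,k}=0$ if $g\cup k\notin\cG$. Thus
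\begin{equation}\label{ode}
\dot y_g=m_g+\Big(\beta_gx-r_g-\sum_{k\notin g}u_k\Big)y_g+\sum_{k\in g}s_{g\setminus k,k}\,u_k\,y_{g\setminus k}.
\end{equation}
We abbreviate this as $\dot y=m+A(x,u)y$. The set $\Delta=\{y\geq0: I\leq1\}$ is forward invariant, and initial states are taken in $\Delta$. With $n=2$, no acquisition and no double resistance, (\ref{ode}) is the 2004 model without superinfection. With all four strains and a common $\beta$, it has the strain dynamics of the 1997 model.

The planner wishes to minimize the long-run prevalence
\[
L(u)=\liminf_{T\to\infty}\frac1T\int_0^TI(t)\,dt,
\]
which may depend on the initial state. \emph{Mixing} is a constant protocol. \emph{Cycling} is a periodic protocol that uses one drug at a time. A feedback rule produces some measurable $u$ along each trajectory, so a lower bound for all protocols also covers feedback rules.

We call the drugs \emph{exchangeable} if $\cG=\{g:|g|\leq J\}$ for some $1\leq J\leq n$, and $m_g,\beta_g,r_g,s_{g,k}$ depend only on $j=|g|$. We then write $m_j,\beta_j,r_j,s_j$, with $s_J=0$. Resistance is \emph{costly} if $\beta_g$ is nonincreasing and $r_g$ is nondecreasing in $g$; zero costs are allowed. Some results use the condition that acquisition is neutral for transmission:
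\begin{equation}\label{N}
\beta_{g\cup k}=\beta_g\quad\text{whenever }s_{g,k}>0.\tag{N}
\end{equation}
Both classical models satisfy (\ref{N}).

\section{Analysis}

\subsection{Constant protocols}

Say that $v\in\RR^n_+$ \emph{supplies every strain} if $m_g+\sum_{k\in g}s_{g\setminus k,k}v_k>0$ for all $g\in\cG$. Assume this, and let
\[
\cN(\xi,v)=\int_0^\infty\un^{\top}e^{hA(\xi,v)}m\,dh .
\]
This is the prevalence that admissions would sustain if the uncolonized share were frozen at $\xi$.

The matrix $A(\xi,v)$ is triangular, with nonnegative off-diagonal entries. By induction on $|g|$, every coordinate of $e^{hA}m$ is positive for $h>0$. Hence $\cN$ is finite exactly when all diagonal entries $A_{gg}$ are negative. In that case $\cN=\sum_gy_g$, where
\begin{equation}\label{rec}
y_g=\frac{m_g+\sum_{k\in g}s_{g\setminus k,k}v_ky_{g\setminus k}}{-A_{gg}(\xi,v)}>0 .
\end{equation}
So $\cN$ is smooth and nondecreasing in $\xi$ where it is finite, and it tends to infinity if some $A_{gg}$ increases to zero. Also $0<\cN(0,v)\leq\sum_gm_g/\min_gr_g\leq1$. The equation $\xi+\cN(\xi,v)=1$ therefore has a unique root $x^*(v)\in[0,1)$.

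This root gives the unique equilibrium $y^*$ of (\ref{ode}) under $v$, and all coordinates of $y^*$ are positive. We denote its prevalence by $I^*(v)=1-x^*(v)$.

\begin{proposition}\label{P1}
Let $v$ supply every strain. Then $L(v)\geq I^*(v)$ from every initial state. If (\ref{N}) holds and all $\beta_g$ are positive, the time average of $I$ converges to $I^*(v)$ from every initial state.
\end{proposition}

\subsection{Optimization}

We begin with exchangeable drugs. Fix the total treatment rate $\tau>0$, and let $u^\circ=(\tau/n,\dots,\tau/n)$ be uniform mixing. We measure the imbalance of a protocol by
\[
V(u)=\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int_0^1\max_{k,k'}\Big(\int_a^{a+h}(u_k-u_{k'})\,dt\Big)^2dh\,da .
\]
Among periodic protocols with total rate $\tau$, this vanishes only for $u^\circ$.

\begin{theorem}\label{T1}
Suppose that the drugs are exchangeable, resistance is costly, and $u^\circ$ supplies every strain. There is a constant $\kappa>0$ such that the following hold for every protocol with $\sum_ku_k\equiv\tau$.
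\begin{enumerate}
\item[(i)] From every initial state,
\[
L(u)\geq I^*(u^\circ)+\kappa V(u).
\]
\item[(ii)] If (\ref{N}) holds and $y_g(0)$ depends only on $|g|$, then for every $T>0$,
\[
\int_0^TI^u\,dt\geq\int_0^TI^{u^\circ}dt ,
\]
where both trajectories start from $y(0)$.
\end{enumerate}
\end{theorem}

A ward that mixes uniformly and is at equilibrium thus gains nothing in the long run from any change of protocol, and it loses from any form of cycling. Under the conditions of the second part of Proposition \ref{P1}, uniform mixing is optimal from every initial state.

The 1997 model describes a community rather than a ward. It has $m=0$ and $\beta_g\equiv\beta>0$, and the identity $x=1-I$ is replaced by the balance
\begin{equation}\label{bal}
\dot x+\dot I=\lambda-d\,x-c\,I .
\end{equation}
Here $\lambda,d,c>0$, and $r_g\geq c$ includes the mortality $c$ of the infected. Protocols are ranked by the total gain in uninfected hosts.

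\begin{corollary}\label{C1}
In the community model, suppose that the drugs are exchangeable, resistance is costly, and $y_g(0)$ depends only on $|g|$. Suppose also that the infection persists under mixing, in the sense that $\int_0^\infty I^{u^\circ}dt=\infty$. Then every protocol with $\sum_ku_k\equiv\tau$, started from the same state, satisfies
\[
\liminf_{T\to\infty}\int_0^T\big(x^u-x^{u^\circ}\big)\,dt\leq0 .
\]
\end{corollary}

We turn to drugs that differ. Let $\cU\subset\RR_+^n$ be a nonempty compact convex set of permitted treatment rates. It may fix the total rate, for instance, or cap the use of a toxic drug.

\begin{theorem}\label{T2}
Suppose that all $m_g$ and $\beta_g$ are positive and that one of the following holds.
\begin{enumerate}
\item[(a)] No resistance is acquired in the ward: $s_{g,k}\equiv0$.
\item[(b)] All $2^n$ strains are present, $\beta_g\equiv\beta$, $s_{g,k}=s_k$, and
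\[
r_g=r_\emptyset+\sum_{B\subset\{1,\dots,n\}}\rho_B\,\un_{\{B\cap g\neq\emptyset\}}\quad\text{with all }\rho_B\geq0 .
\]
\item[(c)] $\cG=\{g:|g|\leq1\}$, $\beta_g\equiv\beta$, $\sum_ks_{\emptyset,k}\leq1$, and $r_{\{k\}}\geq r_\emptyset$ for all $k$.
\end{enumerate}
Then, from every initial state, the minimum of $L$ over protocols with values in $\cU$ equals $\min_{v\in\cU}I^*(v)$, and it is attained by a constant protocol. If the time averages of $u$ converge to $\bar u$, then $L(u)\geq I^*(\bar u)=L(\bar u)$.
\end{theorem}

Case (b) includes additive costs, and also a cost that is paid once for any resistance. For two drugs it asks that $r_g$ be nondecreasing and that double resistance cost at most the sum of the two single costs.

Theorem \ref{T2} is compatible with the finite-horizon results of Beardmore and Pe\~na-Miller (2010). A time-varying protocol can exploit an unbalanced initial state, but in these cases the gain does not recur.

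\subsection{When cycling wins}

The 2004 model also allows superinfection, in which a fitter strain displaces a less fit one within a host. Take two exchangeable drugs, and let displacement occur at the full difference of the transmission coefficients. Write $S$ for sensitive carriers, $R_i$ for carriers resistant to drug $i$, and put $R=R_1+R_2$, $I=S+R$, $x=1-I$. The equations are
\begin{equation}\label{sup}
\begin{aligned}
\dot S&=m_0+(\beta x+\delta R-r-\tau)S,\\
\dot R_i&=\varepsilon+(\beta'x-\delta S-r-u_{3-i})R_i,\qquad i=1,2.
\end{aligned}
\end{equation}
Here $0<\beta'\leq\beta$, $\delta=\beta-\beta'$, $u_1+u_2=\tau$, $m_0>0$, and $m_0+2\varepsilon<r$. For $\delta=0$ this is a special case of (\ref{ode}).

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] There is a two-drug instance of (\ref{ode}), with costly resistance, in which a cycling protocol has an attracting periodic orbit whose mean prevalence is strictly below $L(v)$ for every constant $v$ with the same total rate and every initial state. The instance meets all the hypotheses of Theorem \ref{T2}(c) except $\beta_g\equiv\beta$.
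\item[(ii)] In (\ref{sup}), suppose that
\begin{equation}\label{cond}
\delta<\frac\tau2\qquad\text{and}\qquad\frac{\beta m_0}{\tau/2-\delta}<\beta'-r-\frac\tau2 .
\end{equation}
Let $u$ be any nonconstant periodic protocol in which both drugs have mean rate $\tau/2$. For all sufficiently small $\varepsilon>0$ and all initial states, the long-run mean of $R$ is strictly lower under $u$ than under every constant protocol. If $\delta>0$, so is the long-run mean of $I$.
\end{enumerate}
\end{theorem}

Part (i) shows that exchangeability cannot be dropped from Theorem \ref{T1}. Part (ii) needs no extreme rates other than small $\varepsilon$. For example, (\ref{cond}) holds for $\beta=1$, $r=0.13$, $\tau=0.5$, $m_0=0.07$ and any $\beta'\in[0.95,1]$.

When $\delta=0$, Theorems \ref{T1} and \ref{T3} apply to the same ward, and the two criteria disagree. Cycling raises total carriage and lowers resistant carriage. The reason is that the fluctuations it creates benefit the sensitive strain, which is constantly resupplied from outside and takes up beds that resistant strains would otherwise occupy.

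\section{Concluding discussion}

For total prevalence and exchangeable drugs, the traditional preference for mixing is justified well beyond the cases that were simulated. The number of drugs, the size of the fitness costs and the form of the schedule do not matter. The preference is not a general law, however. It can fail with asymmetric drugs, with superinfection, and with a different outcome measure. Studies that differ in these respects can therefore reach opposite conclusions without any of them being in error.

Three limitations should be noted. First, without (\ref{N}) we do not claim that mixing converges to its equilibrium. Theorem \ref{T1}(i) is then a comparison with that equilibrium. Second, Theorem \ref{T2} gives sufficient conditions, and we have not classified all asymmetric models. Third, the model is deterministic, and drugs are assigned without knowledge of the individual patient's strain. Chance extinction in small wards and treatment guided by diagnosis are outside its scope.

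\section{Appendix: Proofs}

The argument proceeds as follows.
\begin{itemize}
\item We freeze the path of $x$ and express prevalence through the descendants of one carrier.
\item We write their expected number as a mixture of escape probabilities. Averaging the use of two drugs then lowers it.
\item Weak compactness gives a minimizing protocol, and this perturbation identifies it.
\item Jensen's inequality in time, or a comparison principle on finite horizons, restores the dependence of $x$ on the protocol.
\end{itemize}
The examples of Theorem \ref{T3} are treated last.

\subsection{The descendants of a carrier}

Let $x:\RR_+\to\RR_+$ be any bounded measurable function and let $u$ be a protocol. For $a\leq b$, let $K_g(b,a;x,u)$ be the sum of the coordinates of $w(b)$, where
\[
\dot w=A(x(t),u(t))\,w,\qquad w(a)=e_g .
\]
Put $K=\sum_gm_gK_g$. Along a solution of (\ref{ode}), variation of constants gives
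\begin{equation}\label{voc}
I(t)=\sum_gy_g(0)K_g(t,0;x,u)+\int_0^tK(t,a;x,u)\,da .
\end{equation}
For constant arguments, $\cN(\xi,v)=\int_0^\infty K(h,0;\xi,v)\,dh$.

Let $\sigma_k\in(a,\infty]$, for $k\notin g$, be independent random times with
\[
\mathbb P(\sigma_k>t)=p_k(t):=\exp\Big(-\int_a^tu_k\Big).
\]
We call them clocks. Almost surely the finite ones are distinct. Put $g_t=g\cup\{k:\sigma_k\leq t\}$, and let $\Theta_t$ be the product of the numbers $s_{f,k}$ over the jumps $f\to f\cup k$ made by time $t$. Note that $\Theta_t=0$ once the process has left $\cG$.

\begin{lemma}\label{Lfk}
We have
\[
K_g(b,a;x,u)=\mathbb E\Big[\Theta_b\exp\int_a^b\big(\beta_{g_t}x(t)-r_{g_t}\big)\,dt\Big].
\]
\end{lemma}

\begin{proof}
The process $g_t$ is a Markov chain that adds each missing $k$ at rate $u_k(t)$. Let $w_f(b)$ be the above expectation restricted to the event $\{g_b=f\}$. The forward equation of the chain shows that $\dot w=A(x,u)w$, and $w(a)=e_g$.
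\end{proof}

In particular, $\cN(\cdot,v)$ is a mixture of exponential functions, so it is convex.

\subsection{Averaging two drugs}

In this subsection and the next, the drugs are exchangeable, resistance is costly, and $\sum_ku_k\equiv\tau$. For $j>J$ put $\beta_j=\beta_J$, $r_j=r_J$ and $s_j=0$. Then
\[
\gamma_j(t):=\beta_jx(t)-r_j
\]
is nonincreasing in $j$. Write $K_{(j)}=\sum_{|g|=j}K_g$, so that $K=\sum_jm_jK_{(j)}$.

\begin{lemma}\label{Lpair}
Let $u'$ be obtained from $u$ by replacing both $u_k$ and $u_{k'}$ by their mean. Then $K_{(j)}(b,a;x,u)\geq K_{(j)}(b,a;x,u')$ for every $j$.

If $u^\circ$ supplies every strain, there is $\kappa_0>0$, depending only on the parameters, such that for $0\leq x\leq1$ and $b-a\leq1$,
\[
K(b,a;x,u)\geq K(b,a;x,u')+\kappa_0\Big(\int_a^b(u_k-u_{k'})\,dt\Big)^2 .
\]
\end{lemma}

\begin{proof}
We may take the two drugs to be $1$ and $2$. Passing from $u$ to $u'$ replaces both $p_1$ and $p_2$ by $p=\sqrt{p_1p_2}$. Fix $a<b$ and a strain $g$ of size $j$. Condition on all clocks other than $\sigma_1,\sigma_2$, and let $M_t$ be $j$ plus the number of them that have rung by time $t$. Define
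\[
C=\prod_{i=j}^{M_b-1}s_i\cdot\exp\int_a^b\gamma_{M_t}(t)\,dt\ \geq0 .
\]
For $i=0,1$, define
\[
F_i(\sigma)=\begin{cases}s_{M_b+i}\exp\Big(-\displaystyle\int_\sigma^b\big(\gamma_{M_t+i}-\gamma_{M_t+i+1}\big)\,dt\Big),&a\leq\sigma\leq b,\\[2mm]1,&\sigma>b.\end{cases}
\]
Each $F_i$ is nondecreasing, takes values in $[0,1]$, and is continuous on $[a,b]$. Hence there is a probability measure $\mu_i$ on $[a,b]$ such that
\[
F_i(\sigma)=\int\un_{\{\sigma>t\}}\,\mu_i(dt)\qquad\text{for all }\sigma>a .
\]
Its atoms at the endpoints are $\mu_i\{a\}=F_i(a)$ and $\mu_i\{b\}=1-s_{M_b+i}$. Neither $C$ nor $\mu_i$ depends on $u_1$ or $u_2$. There are three cases.

\emph{The strain resists both drugs.} Then $K_g$ is the same under $u$ and $u'$.

\emph{The strain resists exactly one.} Pair $f\cup\{2\}$ with $f\cup\{1\}$, where $f$ contains neither drug, and use the same other clocks for both. The random variables in Lemma \ref{Lfk} are $CF_0(\sigma_1)$ and $CF_0(\sigma_2)$. Their conditional expectations add up to $C\int(p_1+p_2)\,d\mu_0$. Passing to $u'$ lowers this sum by
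\begin{equation}\label{gap1}
C\int\big(\sqrt{p_1}-\sqrt{p_2}\big)^2\,d\mu_0\geq0 .
\end{equation}

\emph{The strain resists neither.} Let $\alpha=\min(\sigma_1,\sigma_2)$ and $\omega=\max(\sigma_1,\sigma_2)$. Since $|g_t|=M_t+\un_{\{\alpha\leq t\}}+\un_{\{\omega\leq t\}}$, the random variable in Lemma \ref{Lfk} is $CF_0(\alpha)F_1(\omega)$. Its conditional expectation is
\[
C\iint\mathbb P(\alpha>t,\ \omega>t')\,\mu_0(dt)\,\mu_1(dt').
\]
For $t'\leq t$ the probability is $p_1(t)p_2(t)=p(t)^2$, which is unchanged under $u'$. For $t<t'$ it is
\[
p_1(t')p_2(t)+p_1(t)p_2(t')-p(t')^2 .
\]
Passing to $u'$ therefore lowers the conditional expectation by
\begin{equation}\label{gap2}
C\iint_{t<t'}\Big(\sqrt{p_1(t')p_2(t)}-\sqrt{p_1(t)p_2(t')}\Big)^2\mu_0(dt)\,\mu_1(dt')\geq0 .
\end{equation}
Taking expectations and summing over strains proves the first claim.

For the second claim, keep only the event that no other clock rings in $[a,b]$. It has probability at least $e^{-\tau}$, and on it $C\geq e^{-r_J}$. If $s_0>0$, use $g=\emptyset$, for which $m_0>0$. Keep in (\ref{gap2}) only the point $(t,t')=(a,b)$, whose mass is at least $s_0e^{-\beta_0-r_J}(1-s_1)$. If $s_0=0$, then $m_1>0$. In that case use the pair $\{1\},\{2\}$ and keep in (\ref{gap1}) only the point $b$, whose mass is $1-s_1$.

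In both cases $K$ falls by at least a positive constant times $(\sqrt{p_1(b)}-\sqrt{p_2(b)})^2$. Finally,
\[
\big|\sqrt{p_1(b)}-\sqrt{p_2(b)}\big|\geq\tfrac12e^{-\tau/2}\Big|\int_a^b(u_1-u_2)\,dt\Big| .\qedhere
\]
\end{proof}

\subsection{Existence and identification of a minimizer}

\begin{lemma}\label{Lmin}
For all $j$, $x$ and $a\leq b$, we have $K_{(j)}(b,a;x,u)\geq K_{(j)}(b,a;x,u^\circ)$.
\end{lemma}

\begin{proof}
The protocols on $[a,b]$ with total rate $\tau$ form a weakly compact subset of $L^2$, on which the weak topology is metrizable. The function $u\mapsto K_{(j)}$ is weakly continuous on this set. Indeed, along a weakly convergent sequence of protocols, the solutions $w$ are uniformly bounded and uniformly Lipschitz. Since $A$ is affine in $u$, any uniform limit of them solves the equation for the limiting protocol, and that solution is unique.

The minimizers thus form a nonempty weakly compact set. Choose one of least $L^2$ norm. If two of its coordinates differed on a set of positive measure, averaging them would strictly lower the norm. By Lemma \ref{Lpair}, the result would still be a minimizer, which is a contradiction. So the chosen minimizer is $u^\circ$.
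\end{proof}

Apply Lemma \ref{Lpair} to the most unbalanced pair of drugs, and then apply Lemma \ref{Lmin} to $u'$. If $u^\circ$ supplies every strain and $0\leq x\leq1$, we obtain
\begin{equation}\label{key}
K(a+h,a;x,u)\geq K(a+h,a;x,u^\circ)+\kappa_0\un_{\{h\leq1\}}\max_{k,k'}\Big(\int_a^{a+h}(u_k-u_{k'})\,dt\Big)^2 .
\end{equation}

\subsection{Time averages}

We return to the general model. Integrating (\ref{voc}) and discarding the initial term gives
\begin{equation}\label{avg}
\frac1T\int_0^TI\,dt\geq\frac1T\int_0^T\!\!\int_0^{T-h}K(a+h,a;x,u)\,da\,dh .
\end{equation}
Let $Q(a,h;z)$ be a function of a bounded vector-valued path $z$, measurable in $(a,h)$. We call it an \emph{exponential mixture} in $z$ if, for each $h$,
\[
Q(a,h;z)=\int\exp\Big(\int_0^h\phi_h(\zeta,t)\cdot z(a+t)\,dt\Big)\,\nu_h(d\zeta),
\]
where $\nu_h$ is a finite positive measure, $\phi_h$ is bounded and measurable, and neither depends on $a$ or $z$. By Lemma \ref{Lfk}, if $v$ is constant then $K(a+h,a;x,v)$ is an exponential mixture in $x$. Here $\zeta$ is the path of the chain.

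\begin{lemma}\label{Ljen}
Let $Q$ be an exponential mixture. If $T_i\to\infty$ and $T_i^{-1}\int_0^{T_i}z\,dt\to\bar z$, then
\[
\liminf_{i\to\infty}\frac1{T_i}\int_0^{T_i}\!\!\int_0^{T_i-h}Q(a,h;z)\,da\,dh\geq\int_0^\infty Q(0,h;\bar z)\,dh .
\]
\end{lemma}

\begin{proof}
Fix $h$ and $\zeta$. By Jensen's inequality, the mean of the exponential over $a\in[0,T_i-h]$ is at least the exponential of the mean exponent. Since $z$ is bounded, the mean of $z(a+t)$ over $a$ tends to $\bar z$, uniformly in $t\in[0,h]$. Now apply Fatou's lemma in $\zeta$ and then in $h$.
\end{proof}

\subsection{Finite horizons}

Assume (\ref{N}). The transmission coefficient is then constant along every path with nonzero weight in Lemma \ref{Lfk}. Hence
\[
K_g(t,a;x,u)=e^{\beta_g\int_a^tx}\,K^0_g(t,a;u),\qquad K_g^0(t,a;u):=K_g(t,a;0,u).
\]
Let $W(t)=\int_0^tI$. As $x=1-I$, equation (\ref{voc}) becomes $\dot W=\Psi^u[W]$, where
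\[
\Psi^u[W](t)=\sum_ge^{\beta_g(t-W(t))}\Big(y_g(0)K_g^0(t,0;u)+m_g\int_0^tK_g^0(t,a;u)\,e^{\beta_g(W(a)-a)}\,da\Big).
\]

\begin{lemma}\label{Lcomp}
Let $W_1,W_2$ be locally Lipschitz with $W_1(0)\leq W_2(0)$. If $\dot W_1\leq\Psi^u[W_1]$ and $\dot W_2\geq\Psi^u[W_2]$ almost everywhere, then $W_1\leq W_2$.
\end{lemma}

\begin{proof}
Let $D=(W_1-W_2)_+$ and work on a bounded interval. The expression $\Psi^u[W](t)$ is nonincreasing in the present value $W(t)$. It is nondecreasing and locally Lipschitz in the past values $W(a)$. So for some constant $C$ we have $\dot D(t)\leq C\int_0^tD$ almost everywhere on $\{D>0\}$. Elsewhere $\dot D=0$ almost everywhere. Since $D(0)=0$, Gronwall's lemma gives $D\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Choose $T_i\to\infty$ along which the time averages of $I$ tend to $L=L(v)$. By (\ref{avg}) and Lemma \ref{Ljen}, $L\geq\cN(1-L,v)$. Thus $\xi=1-L$ satisfies $\xi+\cN(\xi,v)\leq1$. It follows that $\xi\leq x^*(v)$, that is, $L\geq I^*(v)$.

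For the second claim, choose $C\geq0$ with $y_g(0)e^{-\beta_gC}\leq y_g^*$ for all $g$, and put $W_2(t)=I^*(v)t+C$. Comparing with (\ref{voc}) for the equilibrium solution shows that $\Psi^v[W_2]\leq I^*(v)=\dot W_2$. Lemma \ref{Lcomp} then gives $\int_0^TI\,dt\leq I^*(v)T+C$.
\end{proof}

\subsection{Back to Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $I^*=I^*(u^\circ)$, and choose $T_i\to\infty$ along which the time averages of $I$ tend to $L=L(u)$. Insert (\ref{key}) into (\ref{avg}), with $x$ the actual path under $u$. Applying Lemma \ref{Ljen} to $K(a+h,a;x,u^\circ)$ gives
\[
L\geq\cN(1-L,u^\circ)+\kappa_0V(u).
\]
Let $\eta=\partial_\xi\cN(1-I^*,u^\circ)\in[0,\infty)$. By convexity, $\cN(1-L,u^\circ)\geq I^*-\eta(L-I^*)$. This proves (i) with $\kappa=\kappa_0/(1+\eta)$.

For (ii), note that $\beta_g$, $m_g$ and $y_g(0)$ depend only on $|g|$. Lemma \ref{Lmin} with $x\equiv0$ therefore gives $\Psi^u[W]\geq\Psi^{u^\circ}[W]$ for every $W$. Cumulative prevalence under $u$ is thus a supersolution of the equation for $u^\circ$, and Lemma \ref{Lcomp} applies.
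\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\Gamma(T)=\int_0^T(x^u-x^{u^\circ})\,dt$. Since $m=0$ and $\beta_g\equiv\beta$,
\[
I^u(T)=e^{\beta\int_0^Tx^u}\sum_gy_g(0)K_g^0(T,0;u).
\]
Lemma \ref{Lmin} gives $I^u(T)\geq e^{\beta\Gamma(T)}I^{u^\circ}(T)$.

Suppose that $\liminf\Gamma>0$. Persistence then implies $\int_0^T(I^u-I^{u^\circ})\,dt\to\infty$. But by (\ref{bal}) the total population is bounded, and hence so is $d\,\Gamma(T)+c\int_0^T(I^u-I^{u^\circ})\,dt$. This forces $\Gamma\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first show that each $K_g(a+h,a;x,u)$ is a positive mixture, with weights independent of $a$, $x$ and $u$, of terms
\begin{equation}\label{term}
\exp\Big(\beta_g\int_a^{a+h}x\,dt-\sum_k\int_a^{a+\theta_k}u_k\,dt\Big),\qquad\theta\in[0,h]^n .
\end{equation}

In case (a), $K_g$ is $e^{-r_gh}$ times the single term with $\theta_k=h\un_{\{k\notin g\}}$.

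In case (b), put $b=a+h$ and $\sigma_B=\min_{k\in B}\sigma_k$. The random variable in Lemma \ref{Lfk} equals
\[
e^{\beta\int_a^bx-r_gh}\prod_{k\notin g}\big(s_k+(1-s_k)\un_{\{\sigma_k>b\}}\big)\prod_{B\neq\emptyset,\ B\cap g=\emptyset}e^{-\rho_B(b-\sigma_B)_+}.
\]
For $\sigma>a$ we have
\[
e^{-\rho(b-\sigma)_+}=e^{-\rho h}+\int_0^h\rho\,e^{-\rho(h-\theta)}\un_{\{\sigma>a+\theta\}}\,d\theta .
\]
Also $\sigma_B>t$ if and only if $\sigma_k>t$ for all $k\in B$. Expanding the two products therefore gives a positive mixture of indicators $\prod_{k\notin g}\un_{\{\sigma_k>a+\theta_k\}}$. Taking expectations yields (\ref{term}).

In case (c), factor out $e^{\beta\int x}$ and let $w$ solve $\dot w=A(0,u)w$. Write $s_k=s_{\emptyset,k}$ and put $z_k=w_{\{k\}}+s_kw_\emptyset$. Then
\[
\dot w_\emptyset=-\Big(r_\emptyset+\sum_iu_i\Big)w_\emptyset,\qquad
\dot z_k=-\Big(r_{\{k\}}+\sum_{i\neq k}u_i\Big)z_k+s_k(r_{\{k\}}-r_\emptyset)\,w_\emptyset .
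\]
The control now appears only on the diagonal, and the coupling coefficients are nonnegative. Moreover $\sum_gw_g=\sum_kz_k+(1-\sum_ks_k)w_\emptyset$, again with nonnegative coefficients. Variation of constants gives the claim.

Thus $K$ is an exponential mixture in the pair $(x,u)$. Choose $T_i\to\infty$ along which the time averages of $I$ tend to $L=L(u)$ and those of $u$ tend to some $\bar u\in\cU$. By (\ref{avg}) and Lemma \ref{Ljen}, $L\geq\cN(1-L,\bar u)$. As in Proposition \ref{P1}, this gives $L\geq I^*(\bar u)$.

The function $I^*$ is continuous by (\ref{rec}) and the implicit function theorem, so it has a minimum on $\cU$. Condition (\ref{N}) holds in all three cases. By Proposition \ref{P1}, $L(v)=I^*(v)$ for every constant $v$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Brackets $\av{\cdot}$ denote the mean over a period.

\begin{proof}[Proof of part (i)]
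Take $\tau=15$, $\beta=2000$ and $m=\frac12$, and consider
\begin{equation}\label{ex}
\begin{aligned}
\dot y_0&=m+(\beta x-16)y_0,\\
\dot y_1&=\tfrac12u_1y_0-(3+u_2)y_1,\\
\dot y_2&=\tfrac12u_2y_0-(17+u_1)y_2 .
\end{aligned}
\end{equation}
This is (\ref{ode}) for the strains $\emptyset,\{1\},\{2\}$, with clearance rates $1,3,17$ and acquisition probabilities $\frac12$. The resistant strains are neither admitted nor transmitted. We remove that feature at the end.

\emph{Constant protocols.} Fix $v$ with $v_1+v_2=15$. Let bars denote limits of time averages along a sequence for which they exist. The last two equations give $\bar I=(1+H(v_1))\bar y_0$, where
\[
H(v_1)=\frac12\Big(\frac{v_1}{18-v_1}+\frac{15-v_1}{17+v_1}\Big).
\]
The function $H$ is convex with $H'(3)=0$ and $H(3)=\frac25$. Hence $\bar I\geq\frac75\bar y_0$.

Since $y_0$ is eventually bounded away from zero, we may average the equation for $\ln y_0$. Jensen's inequality then gives $m/\bar y_0+\beta(1-\bar I)\leq16$. So $f(\bar I,0)\leq0$, where
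\[
f(i,D)=\frac{7m}{5(i-D)}+\beta(1-i)-16 .
\]
As $f(\cdot,0)$ is decreasing, every constant protocol has $L(v)\geq i^*$, where $f(i^*,0)=0$.

Equality holds at the equilibrium for $v=(3,12)$. This equilibrium is $y^*=(Y,\frac1{10}Y,\frac3{10}Y)$ with $Y=\frac57i^*$. Since $f(0.98,0)>0$, we have $Y>0.7$.

\emph{A periodic orbit.} An eigenvalue $\chi$ of the linearization at $y^*$ with $\operatorname{Re}\chi\geq0$ would satisfy
\[
\chi+\frac mY+\beta Y\Big(1+\frac{3/2}{\chi+15}+\frac6{\chi+20}\Big)=0 .
\]
The left side has positive real part, so there is no such eigenvalue.

Now cycle with period $P$, using drug 1 at rate 15 for a time $P/5$ and drug 2 at rate 15 for a time $4P/5$. The period map has the form $y+PF(y,P)$, where $F$ is smooth and $F(\cdot,0)$ is the vector field for $v=(3,12)$. By the implicit function theorem, for small $P$ there is an attracting periodic orbit within $O(P)$ of $y^*$.

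\emph{Its mean prevalence.} Write $u_1=3+\dot\psi$ and $u_2=12-\dot\psi$, with $\psi$ periodic of mean zero. Then $\psi=O(P)$ and $\av{\psi^2}=12P^2/25$. Put $z_k=y_k+\frac12y_0$, so that $I=z_1+z_2$, $z_1^*=\frac35Y$ and $z_2^*=\frac45Y$. From (\ref{ex}),
\[
\begin{aligned}
(z_1e^{-\psi})^{\displaystyle\cdot}&=e^{-\psi}G_1,&\qquad G_1&=\tfrac m2-15z_1+\tfrac12(\beta x+2)y_0,\\
(z_2e^{\psi})^{\displaystyle\cdot}&=e^{\psi}G_2,&G_2&=\tfrac m2-20z_2+\tfrac12(\beta x+16)y_0 .
\end{aligned}
\]
The quantities $G_1$, $G_2$ and $\dot y_0$ vanish at $y^*$, so they are $O(P)$ on the orbit. Hence $z_1e^{-\psi}$, $z_2e^\psi$ and $y_0$ are constant up to $O(P^2)$. It follows that, up to additive constants and errors $O(P^2)$, the functions $z_1$, $z_2$ and $x$ equal $\frac35Y\psi$, $-\frac45Y\psi$ and $\frac15Y\psi$. In the same sense,
\[
G_1\ \text{equals}\ \Big(\frac{\beta Y}{10}-9\Big)Y\psi,\qquad G_2\ \text{equals}\ \Big(\frac{\beta Y}{10}+16\Big)Y\psi .
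\]
Integration by parts, together with $G_k=O(P)$, gives
\[
\begin{aligned}
\av{\dot\psi z_1}&=-\av{(1-e^{-\psi})G_1}=\Big(9-\frac{\beta Y}{10}\Big)Y\av{\psi^2}+O(P^3),\\
-\av{\dot\psi z_2}&=\av{(e^{\psi}-1)G_2}=\Big(16+\frac{\beta Y}{10}\Big)Y\av{\psi^2}+O(P^3).
\end{aligned}
\]
Averaging the last two equations of (\ref{ex}) gives
\[
15\av{y_1}=\tfrac32\av{y_0}+\av{\dot\psi z_1},\qquad20\av{y_2}=6\av{y_0}-\av{\dot\psi z_2}.
\]
Therefore $\av I=\frac75\av{y_0}+D$, where
\[
D=\Big(\frac75-\frac{\beta Y}{600}\Big)Y\av{\psi^2}+O(P^3).
\]
Since $\beta Y>1400$, the number $D$ is negative and of exact order $P^2$.

Next, $\av{1/y_0}=1/\av{y_0}+O(P^4)$. Averaging the equation for $\ln y_0$ thus gives $f(\av I,D)=O(P^4)$. At $(i^*,0)$ we have $\partial_if<0<\partial_Df$. By the implicit function theorem, $\av I=i^*+c_0D+O(P^4)$ with $c_0>0$. So $\av I<i^*$ for small $P$.

\emph{Positive parameters.} Fix such a $P$, and give the resistant strains small positive admission rates and transmission coefficients. The periodic orbit is linearly stable, so it persists and its mean prevalence changes continuously. By (\ref{rec}) and the implicit function theorem, the equilibrium prevalence also changes continuously, uniformly over the compact set of constant protocols. Proposition \ref{P1} shows that the strict inequality is preserved.
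\end{proof}

\begin{proof}[Proof of part (ii)]
Put $q=\beta'-r$ and $\Lambda=q-\beta S-\beta'R$. Then (\ref{sup}) reads
\begin{equation}\label{sup2}
\dot S=m_0+(\Lambda-\tau+\delta)S,\qquad\dot R_i=\varepsilon+(\Lambda-u_{3-i})R_i .
\end{equation}
We will also use the identities
\begin{equation}\label{id}
\beta'R=q-\Lambda-\beta S,\qquad\beta'I=q-\Lambda-\delta S .
\end{equation}
Let $S^\circ=m_0/(\tau/2-\delta)$. Define $R^\circ$ and $I^\circ$ by (\ref{id}) with $\Lambda=\tau/2$ and $S=S^\circ$. Condition (\ref{cond}) says that $R^\circ>0$.

We use the linearization familiar from quasispecies equations. With $E=\exp\int_0^t(\beta S+\beta'R)$, the vector $(E,ES,ER_1,ER_2)$ solves a linear system. For $\varepsilon>0$ this system is cooperative and irreducible. By the Perron--Frobenius theorem applied to its period map, (\ref{sup2}) has a unique periodic solution under each periodic protocol, and this solution attracts all initial states. Under a constant protocol it is an equilibrium.

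\emph{Constant protocols.} At the equilibrium, $(u_{3-i}-\Lambda)R_i=\varepsilon>0$ for both $i$. So $\Lambda<\min(u_1,u_2)\leq\tau/2$, and $S=m_0/(\tau-\delta-\Lambda)<S^\circ$. By (\ref{id}), $R>R^\circ$ and $I>I^\circ$. This holds for every $\varepsilon>0$.

\emph{The periodic protocol.} Its periodic solutions are bounded and Lipschitz, uniformly in $\varepsilon$. Let $(S,R_1,R_2)$ be any uniform limit of them as $\varepsilon\to0$. It is a periodic solution of (\ref{sup2}) with $\varepsilon=0$, and $S>0$. Averaging the equation for $\ln R_i$ before passing to the limit shows that $\av\Lambda\leq\tau/2$.

Suppose that $R\equiv0$. Then $S$ is a periodic solution of an autonomous scalar equation, so it is constant. From $\Lambda\leq\tau/2$ we get $S\leq S^\circ$. But then $\Lambda=q-\beta S\geq q-\beta S^\circ>\tau/2$, a contradiction.

Hence some $R_i$ is positive at all times. Averaging the equation for $\ln R_i$ gives $\av\Lambda=\tau/2$. Averaging the equation for $\ln S$ then gives $\av{1/S}=1/S^\circ$. By Jensen's inequality, $\av S>S^\circ$ unless $S$ is constant.

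If $S$ were constant, then $\Lambda\equiv\tau/2$ and $R$ would be a positive constant. This would give
\[
0=\dot R=\tfrac12(u_1-u_2)(R_1-R_2).
\]
So $R_1=R_2=R/2$ almost everywhere on the set $\{u_1\neq u_2\}$, which has positive measure. There $\dot R_1-\dot R_2=(u_1-u_2)R/2\neq0$. This is impossible, because a Lipschitz function has zero derivative almost everywhere on its zero set.

Thus $\av S>S^\circ$. By (\ref{id}), $\av R<R^\circ$, and $\av I<I^\circ$ if $\delta>0$. These strict inequalities hold for every limit as $\varepsilon\to0$, so they hold for all sufficiently small $\varepsilon>0$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Beardmore, R.~E., and R.~Pe\~na-Miller (2010). Rotating antibiotics selects optimally against antibiotic resistance, in theory. \emph{Math. Biosci. Eng.} 7.

Beardmore, R.~E., R.~Pe\~na-Miller, F.~Gori and J.~Iredell (2017). Antibiotic cycling and antibiotic mixing: which one best mitigates antibiotic resistance? \emph{Mol. Biol. Evol.} 34.

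Bergstrom, C.~T., M.~Lo and M.~Lipsitch (2004). Ecological theory suggests that antimicrobial cycling will not reduce antimicrobial resistance in hospitals. \emph{Proc. Natl. Acad. Sci. USA} 101, 13285--13290.

Bonhoeffer, S., P.~Abel zur Wiesch and R.~D. Kouyos (2010). Rotating antibiotics does not minimize selection for resistance. \emph{Math. Biosci. Eng.} 7.

Bonhoeffer, S., M.~Lipsitch and B.~R. Levin (1997). Evaluating treatment protocols to prevent antibiotic resistance. \emph{Proc. Natl. Acad. Sci. USA} 94, 12106--12111.

Clairambault, J., S.~Gaubert and B.~Perthame (2007). An inequality for the Perron and Floquet eigenvalues of monotone differential systems and age structured equations. \emph{C. R. Math. Acad. Sci. Paris} 345.

Colaneri, P., R.~H. Middleton, Z.~Chen, D.~Caporale and F.~Blanchini (2014). Convexity of the cost functional in an optimal control problem for a class of positive switched systems. \emph{Automatica} 50.

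Hutson, V., W.~Shen and G.~T. Vickers (2001). Estimates for the principal spectrum point for certain time-dependent parabolic operators. \emph{Proc. Amer. Math. Soc.} 129.

Kingman, J.~F.~C. (1961). A convexity property of positive matrices. \emph{Quart. J. Math.} 12.

Kouyos, R.~D., P.~Abel zur Wiesch and S.~Bonhoeffer (2011). Informed switching strongly decreases the prevalence of antibiotic resistance in hospital wards. \emph{PLoS Comput. Biol.} 7.

Miclo, L., D.~Spiro and J.~Weibull (2020). Optimal epidemic suppression under an ICU constraint. arXiv:2005.01327.

Pledger, G., and F.~Proschan (1971). Comparisons of order statistics and of spacings from heterogeneous distributions. In \emph{Optimizing Methods in Statistics}, Academic Press.

Tepekule, B., H.~Uecker, I.~Derungs, A.~Frenoy and S.~Bonhoeffer (2017). Modeling antibiotic treatment in hospitals: a systematic approach shows benefits of combination therapy over cycling, mixing, and mono-drug therapies. \emph{PLoS Comput. Biol.} 13.

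Uecker, H., and S.~Bonhoeffer (2021). Antibiotic treatment protocols revisited: the challenges of a conclusive assessment by mathematical modelling. \emph{J. R. Soc. Interface} 18.

\endgroup
\end{document}
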